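\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Spectral convergence of random Laplacian matrices]{A necessary and sufficient condition for spectral convergence of random Laplacian matrices}
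\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_n=A_n-D_n$, where $A_n$ is a real symmetric random matrix with i.i.d.\ entries above the diagonal, whose law may depend on $n$ in any way, and $D_n$ is the diagonal matrix of row sums of $A_n$. We prove that the empirical spectral measure of $L_n$ converges almost surely to a deterministic probability measure if and only if the row sums converge in distribution. Campbell and O'Rourke proved convergence for purely non-Gaussian limits under summability and tail assumptions, which exclude L\'evy matrices of index $\alpha\in[1,2)$. We remove all of these assumptions.

The limit is described by a recursive distributional equation with a unique solution at each point of the upper half plane. We also show that the limiting spectral measure determines the limiting law of the row sums: the Fourier transform of the first on $[-t,t]$ and that of the second on $[-2t,2t]$ determine each other. The main tool is an exact formula comparing two ensembles through the characteristic functions of their entries.
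\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the empirical spectral measure of the random Laplacian matrix
\begin{equation}\label{eq:L}
L_n=A_n-D_n.
\end{equation}
Here $A_n=(A_{ij})_{i,j=1}^n$ is real symmetric with zero diagonal, its entries above the diagonal are i.i.d.\ with a law $P_n$ that may depend on $n$, and $D_n$ is diagonal with $(D_n)_{ii}=\sum_jA_{ij}$. Up to sign, $L_n$ is the Laplacian of the complete graph with edge weights $A_{ij}$. Every diagonal entry of $D_n$ is distributed as the row sum
\[
Y_n=\sum_{j=2}^nA_{1j},
\]
and the limit theory of $Y_n$ is classical. We show that the spectrum of $L_n$ has a limit exactly when $Y_n$ does, and that each of the two limits determines the other.

The basic result for light tails is due to Bryc, Dembo, and Jiang.

\begin{theorem}[Theorem 1.3 in \cite{BDJ}]\label{thm:BDJ}
Let $A_n=(X_{ij}/\sqrt n)$, where the $X_{ij}$, $i<j$, are i.i.d.\ with mean $0$ and variance $1$. Then almost surely the empirical spectral measure of $L_n$ converges weakly to the free additive convolution of the standard semicircle and Gaussian laws.
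\end{theorem}

Dilute graphs and variance profiles are treated in \cite{Jiang,CH}, and graphs of bounded mean degree in \cite{KSV,BL}. We refer to \cite{CLO} for recent work on the extreme eigenvalues and for further references.

\subsection{L\'evy matrices}\label{sec:Levy}
Let $\xi$ be a real random variable such that $\PP(|\xi|\geq t)$ is regularly varying with index $-\alpha$, where $\alpha\in(0,2)$, and $\PP(\xi\geq t)/\PP(|\xi|\geq t)\to p\in[0,1]$ as $t\to\infty$. Put $a_n=\inf\{x:\PP(|\xi|>x)\leq 1/n\}$. When $P_n$ is the law of $\xi/a_n$, we call $A_n$ a \emph{normalized L\'evy matrix} of index $\alpha$. The limiting spectrum of $A_n$ itself was obtained in \cite{BAG,BCC}. After centering, $Y_n$ converges to a stable law with L\'evy measure
\[
dm_\alpha(x)=\alpha|x|^{-1-\alpha}\big(p\mathbf 1_{\{x>0\}}+(1-p)\mathbf 1_{\{x<0\}}\big)\,dx.
\]

\subsection{L\'evy-Khintchine matrices}
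A \emph{L\'evy exponent} with characteristics $(\sigma^2,b,m)$ is a function
\begin{equation}\label{eq:psi}
\psi(t)=-\frac{\sigma^2t^2}{2}+ibt+\int_\RR\Big(e^{itx}-1-\frac{itx}{1+x^2}\Big)dm(x),
\end{equation}
where $\sigma\geq0$, $b\in\RR$, $m(\{0\})=0$, and $\int 1\wedge x^2\,dm<\infty$. The functions $e^\psi$ are the characteristic functions of the infinitely divisible laws, and these laws are the possible limits of $Y_n$. The following class was introduced by Jung \cite{Jung}, who studied the spectrum of $A_n$.

\begin{definition}
The sequence $\{A_n\}$ is a \emph{L\'evy-Khintchine ensemble} with exponent $\psi$ if $Y_n$ converges in distribution to the law with characteristic function $e^\psi$.
\end{definition}

The work closest to ours is that of Campbell and O'Rourke on the Laplacians of these ensembles.

\begin{theorem}[Theorem 2.3 in \cite{CO}]\label{thm:CO}
Let $\{A_n\}$ be a L\'evy-Khintchine ensemble with $\sigma=0$. Assume that
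\begin{itemize}
\item $\int 1\wedge|x|\,dm(x)<\infty$;
\item the decreasingly ordered absolute values of the entries of a row are almost surely summable uniformly in $n$;
\item for some $\eps>0$, both $m(\{|x|\geq t\})$ and $\sup_n n\PP(|A_{12}|\geq t)$ are $O(t^{-\eps})$ for $t>1/4$.
\end{itemize}
Then almost surely the empirical spectral measure of $L_n$ converges weakly to a deterministic probability measure depending only on $m$.
\end{theorem}

They also characterize the limit by a recursive distributional equation. Their hypotheses cover L\'evy matrices only for $\alpha<1$. They remark that $\alpha\in[1,2)$ seems to call for other methods, and that the tail assumption on the entries may be unnecessary.

Two other results are related. Benaych-Georges and Cabanal-Duvillard \cite[Section 2]{BGCD} study infinitely divisible random matrices built from independent rank-one terms. Applied to the vectors $\sqrt n(e_i-e_j)$, their main theorem gives convergence for the particular Laplacian whose entries have characteristic function $e^{\psi/(n-1)}$, with a limit that is continuous in $\psi$. That theorem does not cover general entry laws, and it does not assert that the limit determines $\psi$. For the matrix $A_n$, Chin \cite{Chin} characterizes convergence to the semicircle law by convergence of the row sums to a Gaussian, under additional assumptions on the entries.

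\subsection{Notation}
We write $\Rightarrow$ for weak convergence and $\CC_+$ for the open upper half plane. If $z\in\CC_+$, then $\eta=\Im z$. The empirical spectral measure of a symmetric $n\times n$ matrix $B$ is $\mu_B=\frac1n\sum_i\delta_{\lambda_i(B)}$. For a probability measure $\mu$ on $\RR$ we set
\[
s_\mu(z)=\int\frac{d\mu(x)}{x-z},\qquad\widehat\mu(t)=\int e^{itx}d\mu(x).
\]
The centered semicircle law of variance $\sigma^2$ is $\SC_\sigma$, with $\SC_0=\delta_0$, and $\boxplus$ is free additive convolution.

For a law $P$ on $\RR$, let $\bar s_{n,P}(z)=\EE s_{\mu_{L_n}}(z)$, computed when the entries have law $P$, and let
\[
\psi_{n,P}=(n-1)(\widehat P-1).
\]
This is a L\'evy exponent. Convergence of L\'evy exponents means pointwise convergence; Lemma \ref{lem:ID} lists equivalent forms. We put $\chi^*(t)=\sup_{0\leq s\leq t}|\chi(s)|$ for a function $\chi$. The letter $C$ denotes constants that may change from line to line. The index $n$ may run through any infinite set of integers $n\geq3$, so all results hold along subsequences.

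\section{Main results}
The matrices $A_n$ are as in \eqref{eq:L} and are defined on one probability space. Nothing is assumed about the laws $P_n$ or about the dependence between different $n$.

\begin{theorem}[Eigenvalue convergence]\label{thm:main}
The following are equivalent.
\begin{enumerate}[(i)]
\item The row sums $Y_n$ converge in distribution, that is, $\{A_n\}$ is a L\'evy-Khintchine ensemble.
\item Almost surely, $\mu_{L_n}$ converges weakly to a deterministic probability measure.
\item $\EE\mu_{L_n}$ converges weakly to a probability measure.
\end{enumerate}
In this case the limit in (ii) and (iii) is a measure $\mu_\psi$ depending only on the exponent $\psi$ of the ensemble.
\end{theorem}

To describe $\mu_\psi$, let $\{y_j\}_{j\geq1}$ be a Poisson point process with intensity $m$, listed by decreasing absolute value and completed by zeros if it is finite. Let $Z$ be an independent standard Gaussian variable, and put
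\begin{equation}\label{eq:Y}
Y=b+\sigma Z+\lim_{\eps\downarrow0}\Big(\sum_{|y_j|>\eps}y_j-\int_{|x|>\eps}\frac{x}{1+x^2}\,dm(x)\Big).
\end{equation}
By the L\'evy-It\^o construction, the limit exists almost surely and $Y$ has characteristic function $e^\psi$. Also $\sum_jy_j^2<\infty$ almost surely.

\begin{theorem}[Recursive distributional equation]\label{thm:RDE}
Let $\psi$ be a L\'evy exponent and let $z\in\CC_+$. There is exactly one law of a bounded $\CC_+$-valued random variable $G$ such that
\begin{equation}\label{eq:RDE}
G\overset{d}{=}-\Big(z+Y+\sigma^2\EE G+\sum_{j\geq1}\frac{y_j^2G_j}{1-y_jG_j}\Big)^{-1},
\end{equation}
where the $G_j$ are i.i.d.\ copies of $G$, independent of $(Y,\{y_j\})$. It satisfies $\EE G=s_{\mu_\psi}(z)$. Moreover $\mu_\psi=\nu_\psi\boxplus\SC_\sigma$, where $\nu_\psi$ is the expected spectral measure at the root of the operator defined in Section \ref{sec:tree}.
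\end{theorem}

When $\sigma=0$ and $Y=\sum_jy_j$, equation \eqref{eq:RDE} is the equation of \cite[Theorem 2.4]{CO}. Uniqueness is proved there among random Stieltjes transforms satisfying the equation on all of $\CC_+$. Here it holds for each $z$ separately.

The implication (iii)$\Rightarrow$(i) in Theorem \ref{thm:main} requires recovering $\psi$ from $\mu_\psi$. Moments cannot do this, since they need not exist. We prove the following local statement.

\begin{theorem}[The spectrum determines the characteristics]\label{thm:inverse}
Let $\psi_0,\psi_1$ be L\'evy exponents and let $t>0$. Then
\[
\widehat\mu_{\psi_0}=\widehat\mu_{\psi_1}\text{ on }[-t,t]\quad\text{if and only if}\quad\psi_0=\psi_1\text{ on }[-2t,2t].
\]
In particular, the map $(\sigma^2,b,m)\mapsto\mu_\psi$ is injective.
\end{theorem}

In form, Theorem \ref{thm:inverse} resembles Simon's local Borg--Marchenko theorem for Schr\"odinger operators \cite{Simon}.

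\subsection{Outline}
In Sections \ref{sec:tree} and \ref{sec:RDE} we construct $\mu_\psi$ from an operator on a tree and solve \eqref{eq:RDE}. Section \ref{sec:comp} contains the comparison formula, which shows that $\bar s_{n,P}$ is controlled by $\psi_{n,P}$, uniformly in $n$. Because of this, local convergence is needed only for graphs of bounded mean degree, where the row sums are finite sums. This is how we avoid summability assumptions in Section \ref{sec:conv}, which proves (i)$\Rightarrow$(ii). In Section \ref{sec:inverse} we evaluate the same formula at suitable points far from the real axis to prove Theorem \ref{thm:inverse}, and then complete the proof of Theorem \ref{thm:main}. The appendices contain a tightness lemma and the classical facts we use. The proofs do not use Theorem \ref{thm:BDJ}, Theorem \ref{thm:CO}, or \cite{BGCD}.

\subsection{Corollaries of the main theorems}
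The first corollary says that $\psi\mapsto\mu_\psi$ is a homeomorphism onto a closed set of probability measures. Forms of the ``if'' direction appear in \cite[Corollary 2.5]{CO} and \cite{BGCD}.

\begin{corollary}\label{cor:homeo}
Let $\psi_k$ be L\'evy exponents. Then $\mu_{\psi_k}$ converges weakly to a probability measure $\mu$ if and only if $\psi_k$ converges to a L\'evy exponent $\psi$ with $\mu_\psi=\mu$.
\end{corollary}

\begin{proof}
The ``if'' direction is Proposition \ref{prop:cont}. Suppose that $\mu_{\psi_k}\Rightarrow\mu$. By Theorem \ref{thm:main} we can choose $n_1<n_2<\cdots$ so that $\EE\mu_{L_{n_k}}$ is within L\'evy distance $1/k$ of $\mu_{\psi_k}$ when the entries have characteristic function $e^{\psi_k/(n_k-1)}$. Then $\EE\mu_{L_{n_k}}\Rightarrow\mu$, and $Y_{n_k}$ has characteristic function $e^{\psi_k}$. Apply Theorem \ref{thm:main} along $\{n_k\}$.
\end{proof}

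The second corollary covers all L\'evy matrices, and shows that no other fixed entry law gives a nontrivial limit outside the Gaussian case. Convergence of spectral measures is meant in the sense of Theorem \ref{thm:main}(ii).

\begin{corollary}\label{cor:stable}
\begin{enumerate}[(a)]
\item Let $A_n$ be a normalized L\'evy matrix of any index $\alpha\in(0,2)$, and let $c_n=\EE[A_{12}/(1+A_{12}^2)]$. Then $\mu_{L_n+nc_nI}$ converges to $\mu_\psi$, where $\psi$ has characteristics $(0,0,m_\alpha)$. The unshifted measures $\mu_{L_n}$ converge if $\alpha<1$, if $\xi$ is symmetric, or if $\alpha>1$ and $\EE\xi=0$.
\item Let $\xi$ be any real random variable. There exist $a_n>0$ and $c_n\in\RR$ such that, for entries distributed as $\xi/a_n$, the measures $\mu_{L_n+nc_nI}$ converge to a limit that is not a point mass, if and only if $\xi$ is in the domain of attraction of a nondegenerate stable law, possibly Gaussian.
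\item For arbitrary $P_n$, the measures $\mu_{L_n}$ converge to $\mathcal N(0,1)\boxplus\SC_1$ if and only if $Y_n\Rightarrow\mathcal N(0,1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Subtracting $c_n$ from every off-diagonal entry of $A_n$ turns $L_n$ into $L_n+nc_nI-c_nJ$, where $J$ is the all-ones matrix. A rank-one perturbation changes the spectral distribution function by at most $1/n$. So by Theorem \ref{thm:main}, $\mu_{L_n+nc_nI}$ converges if and only if $Y_n-(n-1)c_n$ does. Part (a) now follows from the stable limit theorem \cite[Section XVII.5]{Feller}.

If $m=0$, the operator of Section \ref{sec:tree} is diagonal, and $\mu_\psi=\mathcal N(-b,\sigma^2)\boxplus\SC_\sigma$. Together with Theorem \ref{thm:inverse}, this gives (c). It also shows that $\mu_\psi$ is a point mass exactly when $\psi(t)=ibt$, which gives (b).
\end{proof}

By (c) and the converse of the central limit theorem, both moment assumptions in Theorem \ref{thm:BDJ} are necessary for its conclusion.

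\section{Poisson weighted infinite tree with loops}\label{sec:tree}
Let $\NN^f$ be the set of finite words over $\NN$, viewed as a tree with root $\varnothing$ in which the children of $v$ are the words $vk$, $k\in\NN$. Attach to the vertices i.i.d.\ copies $(Y_v,\{y_{vk}\}_{k\geq1})$ of $(Y,\{y_k\}_{k\geq1})$, and set $y_\varnothing=0$. Define a symmetric operator $L$ on the finitely supported vectors of $\ell^2(\NN^f)$ by
\begin{equation}\label{eq:op}
\langle\delta_v,L\delta_{vk}\rangle=\langle\delta_{vk},L\delta_v\rangle=y_{vk},\qquad\langle\delta_v,L\delta_v\rangle=-Y_v-y_v,
\end{equation}
with all other entries zero. This is the operator of \cite{CO}, except that the sum of the weights below $v$ is replaced by the compensated sum $Y_v$.

Almost surely every row of $L$ is square summable. Hence $(Lu)(v)$ is defined by an absolutely convergent series for each $u\in\ell^2(\NN^f)$ and each $v$. The adjoint $L^*$ acts by this formula on $\{u\in\ell^2:Lu\in\ell^2\}$.

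\subsection{Self-adjointness}
The next proof follows the method of Bordenave, Caputo, and Chafa\"i \cite[Appendix A]{BCC}. We include it because $m$ is now an arbitrary L\'evy measure.

\begin{proposition}\label{prop:sa}
Almost surely, $L$ is essentially self-adjoint.
\end{proposition}

\begin{proof}
Let $W(r)=\sum_jy_j^2\mathbf 1_{\{|y_j|\leq r\}}$. Given $\kappa>0$, call $k$ \emph{heavy} if $W(|y_k|)>\kappa$. The sum of $y_k^2$ over the indices that are not heavy is at most $\kappa$. By the Mecke equation \cite[Theorem 4.1]{LP}, the expected number of heavy indices is
\[
\int\PP\big(x^2+W(|x|)>\kappa\big)\,dm(x).
\]
Let $c=\int_{|x|\leq1}x^2dm$. For $|x|\leq1$, the variable $W(|x|)$ has mean at most $c$ and variance at most $cx^2$. So for $\kappa\geq c+2$, Chebyshev's inequality bounds the integrand by $cx^2$ on $[-1,1]$. By dominated convergence the integral tends to $0$ as $\kappa\to\infty$. Fix $\kappa$ for which it is less than $1$.

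Define the heavy children of each vertex in the same way. The vertices reached from a given vertex through heavy children form a subcritical Galton--Watson tree, so almost surely all of these trees are finite. Let $V_h$ be the union of these trees over the words of length at most $h$ with letters at most $h$. The sets $V_h$ are finite, are closed under taking parents, and increase to $\NN^f$. For $v\in V_h$ we have $\sum_{k:vk\notin V_h}y_{vk}^2\leq\kappa$.

Suppose that $u\in\ell^2$ and $Lu=\omega u$ with $\omega\notin\RR$. Multiply by $\bar u$, sum over $V_h$, and take imaginary parts. Only the edges leaving $V_h$ contribute, so by the Cauchy--Schwarz inequality
\[
|\Im\omega|\sum_{v\in V_h}|u(v)|^2\leq\sum_{v\in V_h,\,vk\notin V_h}|y_{vk}u(v)u(vk)|\leq\sqrt\kappa\,\|u\|\,\|u\mathbf 1_{V_h^c}\|.
\]
Letting $h\to\infty$ gives $u=0$. Thus the deficiency indices of $L$ vanish.
\end{proof}

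We also write $L$ for the closure. By Proposition \ref{prop:sa}, for $\omega\in\CC_+$ and $f\in\ell^2$, the vector $(L-\omega)^{-1}f$ is the only $\ell^2$ solution of the coordinatewise equation $(L-\omega)u=f$. Put
\[
R(\omega)=\langle\delta_\varnothing,(L-\omega)^{-1}\delta_\varnothing\rangle.
\]
Let $\nu_\psi$ be the expectation of the spectral measure of $L$ at $\delta_\varnothing$, so that $s_{\nu_\psi}=\EE R$. We \emph{define}
\[
\mu_\psi=\nu_\psi\boxplus\SC_\sigma,\qquad s_\psi=s_{\mu_\psi}.
\]
In Section \ref{sec:conv} we show that this is the limit of $\mu_{L_n}$.

\section{Proof of Theorem \ref{thm:RDE}}\label{sec:RDE}

\subsection{Existence and uniqueness}
For bounded $\CC_+$-valued $G_j$, the series in \eqref{eq:RDE} converges absolutely almost surely, and
\begin{equation}\label{eq:im}
\Im\frac{y^2g}{1-yg}=\frac{y^2\Im g}{|1-yg|^2}\geq0\qquad(y\in\RR,\ g\in\CC_+).
\end{equation}
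We first treat $z+\sigma^2\EE G$ as a given parameter.

\begin{lemma}\label{lem:frozen}
For $\omega\in\CC_+$, the law of $R(\omega)$ is the only law of a bounded $\CC_+$-valued variable satisfying
\begin{equation}\label{eq:frozen}
G\overset{d}{=}-\Big(\omega+Y+\sum_{j\geq1}\frac{y_j^2G_j}{1-y_jG_j}\Big)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $L^{(k)}$ be the operator \eqref{eq:op} on the subtree rooted at $k\in\NN$, with $y_k$ replaced by $0$, and let $G_k=\langle\delta_k,(L^{(k)}-\omega)^{-1}\delta_k\rangle$. The $G_k$ are i.i.d.\ copies of $R(\omega)$, independent of $(Y_\varnothing,\{y_k\})$. Let $u=(L-\omega)^{-1}\delta_\varnothing$. Its restriction $u^{(k)}$ to the subtree satisfies
\[
(L^{(k)}-\omega)u^{(k)}=y_k\big(u(k)-u(\varnothing)\big)\delta_k.
\]
Hence $u(k)=y_kG_k(u(k)-u(\varnothing))$, that is, $u(k)=-y_kG_ku(\varnothing)/(1-y_kG_k)$. Substituting into $-(Y_\varnothing+\omega)u(\varnothing)+\sum_ky_ku(k)=1$ shows that $R(\omega)=u(\varnothing)$ solves \eqref{eq:frozen}.

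Now let $\pi$ be the law of any solution. Place i.i.d.\ $\pi$-distributed variables at depth $h$, and define variables at smaller depths by
\begin{equation}\label{eq:rec}
-\frac1{G_v}=\omega+Y_v+\sum_k\frac{y_{vk}^2G_{vk}}{1-y_{vk}G_{vk}}.
\end{equation}
Since $\pi$ is a fixed point, these constructions are consistent in $h$. Kolmogorov's extension theorem gives $\pi$-distributed variables $(G_v)_{v\in\NN^f}$ satisfying \eqref{eq:rec} at every vertex; this is a recursive tree process in the sense of \cite{AB}. Define
\[
u(\varnothing)=G_\varnothing,\qquad u(vk)=-\frac{y_{vk}G_{vk}}{1-y_{vk}G_{vk}}\,u(v),\qquad c_v=|u(v)|^2\,\Im(-1/G_v).
\]
By \eqref{eq:im} and \eqref{eq:rec}, $c_v=\Im\omega\,|u(v)|^2+\sum_kc_{vk}$. As $c_v\geq0$, iteration gives $\Im\omega\sum_v|u(v)|^2\leq c_\varnothing$, so $u\in\ell^2$. By \eqref{eq:rec} again,
\[
-(Y_v+\omega)u(v)+\sum_ky_{vk}u(vk)=\frac{u(v)}{G_v}.
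\]
The right side equals $1$ at the root, and equals $y_v(u(v)-u(v'))$ if $v$ has parent $v'$. This says that $(L-\omega)u=\delta_\varnothing$. Therefore $G_\varnothing=R(\omega)$ almost surely.
\end{proof}

If $G$ solves \eqref{eq:RDE} and $s=\EE G$, then $G$ has the law of $R(z+\sigma^2s)$ by Lemma \ref{lem:frozen}. Thus $s\in\CC_+$ and $s=s_{\nu_\psi}(z+\sigma^2s)$. By Lemma \ref{lem:Pastur}, this equation has the unique solution $s=s_\psi(z)$. Conversely, $R(z+\sigma^2s_\psi(z))$ has mean $s_\psi(z)$, so it solves \eqref{eq:RDE}. This proves Theorem \ref{thm:RDE} for the measure $\mu_\psi$ defined above.

\subsection{Continuity}

\begin{proposition}\label{prop:cont}
If L\'evy exponents $\psi_k$ converge to a L\'evy exponent $\psi$, then $s_{\psi_k}\to s_\psi$ on $\CC_+$, and hence $\mu_{\psi_k}\Rightarrow\mu_\psi$.
\end{proposition}

\begin{proof}
Fix $z$. By \eqref{eq:im}, the law $\pi_k$ solving \eqref{eq:RDE} for $\psi_k$ is supported on the compact disc $K=\{g:\eta|g|^2\leq\Im g\}$. It is enough to show that every subsequential limit $\pi$ of $\pi_k$ solves \eqref{eq:RDE} for $\psi$.

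Let $\Sigma(\psi,\pi)=Y+\sigma^2\EE G+\sum_jy_j^2G_j/(1-y_jG_j)$, with $G$ of law $\pi$. For $a,x\in\CC$ write $a\cdot x=\Re(\bar ax)$. Let $\rho=\sigma^2\delta_0+\frac{y^2}{1+y^2}m$. We have $y+\frac{y^2g}{1-yg}=\frac{y}{1-yg}$, so \eqref{eq:Y} and the exponential formula for marked Poisson processes give
\[
\EE e^{ia\cdot\Sigma(\psi,\pi)}=\exp\Big(ib\Re a+\iint F_a(y,g)\,d\rho(y)\,d\pi(g)\Big),
\]
where $F_a(0,g)=ia\cdot g-\frac12(\Re a)^2$ and, for $y\neq0$,
\[
F_a(y,g)=\Big(\exp\Big(ia\cdot\frac{y}{1-yg}\Big)-1-\frac{iy\Re a}{1+y^2}\Big)\frac{1+y^2}{y^2}.
\]
On $\RR\times K$ we have $1-yg\neq0$. A Taylor expansion at $y=0$ then shows that $F_a$ is bounded and continuous there. By Lemma \ref{lem:ID}(a), $b_k\to b$ and $\rho_k\Rightarrow\rho$. So $\Sigma(\psi_k,\pi_k)\Rightarrow\Sigma(\psi,\pi)$ along the subsequence. These variables lie in the closed upper half plane, where $x\mapsto-(z+x)^{-1}$ is continuous. Hence $\pi$ is the law of $-(z+\Sigma(\psi,\pi))^{-1}$, as required.
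\end{proof}

\section{Comparison of two ensembles}\label{sec:comp}
We change one entry at a time, as in the Lindeberg method \cite{Chatterjee}. Each change is a rank-one perturbation of $L_n$, so the formula used by Marchenko and Pastur \cite{MP} computes its effect exactly. We then write the result as a Laplace integral, a device familiar from \cite{KSV,BGGM}. No Taylor expansion in the entries is made, and so no moments are needed.

For a continuous function $\chi$ on $[0,\infty)$ of at most polynomial growth, define
\[
U_\chi(\zeta)=\frac i2\int_0^\infty\chi(2s)e^{is\zeta}\,ds\quad(\zeta\in\CC_+),\qquad\|\chi\|_\eta=\sup_{\Im\zeta\geq\eta}\Im\zeta\,|U_\chi(\zeta)|.
\]
A change of variables gives
\begin{equation}\label{eq:norm}
\|\chi\|_\eta\leq\frac12\int_0^\infty\chi^*(2s/\eta)e^{-s}\,ds.
\end{equation}
By Lemma \ref{lem:ID}(a) and dominated convergence, L\'evy exponents therefore satisfy
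\begin{equation}\label{eq:normconv}
\psi_k\to\psi\quad\Longrightarrow\quad\|\psi_k-\psi\|_\eta\to0\text{ for every }\eta>0.
\end{equation}

Let $\bw=(e_1-e_2)/\sqrt2$, and let $H$ be the Laplacian obtained by setting $A_{12}=A_{21}=0$. Then $L_n=H-2A_{12}\bw\bw^T$, and $H$ is independent of $A_{12}$. Put
\[
g(z)=\langle\bw,(H-z)^{-1}\bw\rangle,\qquad\zeta(z)=-1/g(z).
\]
By the spectral theorem, $|g|^2$ and $|g'|$ are at most $\Im g/\eta$. Hence $\Im\zeta(z)\geq\eta$ and $|\zeta'(z)|\leq\Im\zeta(z)/\eta$. This gives the deterministic bound
\begin{equation}\label{eq:dom}
|\zeta'(z)U_\chi(\zeta(z))|\leq\|\chi\|_\eta/\eta.
\end{equation}

\begin{proposition}[Comparison formula]\label{prop:comp}
Let $Q_0,Q_1$ be any two laws on $\RR$, and let $\chi=\psi_{n,Q_1}-\psi_{n,Q_0}$. Write $\EE_\theta$ for expectation when the entries have law $Q_\theta=(1-\theta)Q_0+\theta Q_1$. Then for $z\in\CC_+$,
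\begin{equation}\label{eq:comp}
\bar s_{n,Q_1}(z)-\bar s_{n,Q_0}(z)=\int_0^1\EE_\theta\big[\zeta'(z)U_\chi(\zeta(z))\big]\,d\theta.
\end{equation}
In particular, $|\bar s_{n,Q_1}(z)-\bar s_{n,Q_0}(z)|\leq\|\chi\|_\eta/\eta$.
\end{proposition}

\begin{proof}
For $x\in\RR$ we have $\det(H-2x\bw\bw^T-z)=(1+2x/\zeta)\det(H-z)$. Taking logarithmic derivatives in $z$,
\begin{equation}\label{eq:rankone}
\begin{aligned}
\tr(H-2x\bw\bw^T-z)^{-1}-\tr(H-z)^{-1}&=\zeta'\Big(\frac1\zeta-\frac1{\zeta+2x}\Big)\\
&=i\zeta'\int_0^\infty(e^{2ixs}-1)e^{is\zeta}\,ds.
\end{aligned}
\end{equation}
The quantity $\bar s_{n,Q_\theta}(z)$ is the integral of a bounded function against a product of $\binom n2$ copies of $Q_\theta$, so it is a polynomial in $\theta$. The $\binom n2$ terms in its derivative are equal by symmetry. Thus
\[
\frac d{d\theta}\bar s_{n,Q_\theta}(z)=\frac{n-1}2\,\EE_\theta\int\tr(H-2x\bw\bw^T-z)^{-1}\,d(Q_1-Q_0)(x).
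\]
By \eqref{eq:rankone} and Fubini's theorem, this equals $\EE_\theta[\zeta'U_\chi(\zeta)]$. Integrate in $\theta$. The last claim follows from \eqref{eq:dom}.
\end{proof}

For the converse results we need an approximation of $\zeta$. Let $S_i=\sum_{j\geq3}A_{ij}$ for $i=1,2$, and let $S=(S_1+S_2)/2$. For $r>0$, let $\mathcal E_r$ be the event that
\[
|S_i|\leq r\quad\text{and}\quad\sum_{j\geq3}A_{ij}^2\leq r^2\qquad\text{for }i=1,2.
\]

\begin{lemma}\label{lem:zeta}
If the entries have law $P$, then $\PP(\mathcal E_r^c)\leq18\,\psi_{n,P}^*(2/r)$. On $\mathcal E_r$, for all $z\in\CC_+$,
\[
|\zeta(z)-z-S|\leq3r^2/\eta,\qquad|\zeta'(z)-1|\leq3r^2/\eta^2.
\]
\end{lemma}

\begin{proof}
Since $|1-\widehat P^{\,n-2}|\leq|\psi_{n,P}|$, Lemma \ref{lem:trunc} gives $\PP(|S_i|>r)\leq2\psi_{n,P}^*(2/r)$. It also gives
\[
\PP\Big(\sum_{j\geq3}A_{ij}^2>r^2\Big)\leq(n-2)\,\EE\big[1\wedge(A_{12}/r)^2\big]\leq7\psi_{n,P}^*(1/r).
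\]
This proves the first claim. Next, $\langle\bw,H\bw\rangle=-S$, and the vector $\bv=H\bw+S\bw$, which is orthogonal to $\bw$, satisfies
\[
\|\bv\|^2=\frac14(S_1-S_2)^2+\frac12\sum_{j\geq3}(A_{1j}-A_{2j})^2.
\]
This is at most $3r^2$ on $\mathcal E_r$. If $H'$ is the compression of $H$ to $\bw^\perp$, the Schur complement formula gives $\zeta(z)=z+S+\langle\bv,(H'-z)^{-1}\bv\rangle$. Both bounds follow.
\end{proof}

\section{Convergence of the empirical spectral measure}\label{sec:conv}

\subsection{Local convergence for sparse matrices}
We start with weighted Erd\H os--R\'enyi graphs. The argument is a standard one, see \cite{BL,BCC}.

\begin{lemma}\label{lem:sparse}
Let $\psi(t)=\int(e^{itx}-1)\,dm(x)$ with $\lambda=m(\RR)<\infty$. For $n>\lambda+1$, let $Q_n=(1-\frac\lambda{n-1})\delta_0+\frac{m}{n-1}$, so that $\psi_{n,Q_n}=\psi$. Then $\bar s_{n,Q_n}\to s_\psi$ on $\CC_+$.
\end{lemma}

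\begin{proof}
We may assume $\lambda>0$. Here $\sigma=0$ and $Y_v=\sum_ky_{vk}$. Delete the edges of weight zero from the tree. The component $\mathcal T$ of the root is a Poisson$(\lambda)$ Galton--Watson tree with i.i.d.\ weights of law $m/\lambda$, and $L$ acts on $\ell^2(\mathcal T)$ as its Laplacian. The nonzero entries of $A_n$ form an Erd\H os--R\'enyi graph with i.i.d.\ weights of the same law. For fixed $h$, the ball of radius $h$ about vertex $1$ converges in total variation to the ball of radius $h$ in $\mathcal T$ \cite[Chapter 2]{vdH}. The same is then true with the weights included.

Consider either graph, with root $o$ and Laplacian $\Lambda$. Let $\phi_h$ minimize $\|(\Lambda-z)\phi-\delta_o\|$ over vectors supported within distance $h-1$ of $o$, and let $\eps_h\leq1$ be the minimum. Both $\phi_h(o)$ and $\eps_h$ are bounded functions of the weighted ball of radius $h$, and
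\[
|\langle\delta_o,(\Lambda-z)^{-1}\delta_o\rangle-\phi_h(o)|\leq\eps_h/\eta.
\]
By exchangeability, $\bar s_{n,Q_n}(z)=\EE(L_n-z)^{-1}_{11}$. Hence
\[
\limsup_n|\bar s_{n,Q_n}(z)-\EE R(z)|\leq2\,\EE\eps_h(\mathcal T)/\eta.
\]
By Proposition \ref{prop:sa}, $L-z$ maps the finitely supported vectors onto a dense set. So $\eps_h(\mathcal T)\to0$ almost surely as $h\to\infty$. Finally, $\EE R=s_\psi$ because $\sigma=0$.
\end{proof}

\subsection{Concentration}
Resampling a row of $A_n$ can change every diagonal entry of $L_n$, so the usual row-by-row martingale does not have bounded-rank increments. We expose single entries instead.

\begin{lemma}\label{lem:conc}
Let $f:\RR\to\RR$ have Lipschitz constant and total variation at most $1$, and let $v_n=(n-1)\EE[1\wedge4A_{12}^2]$. Then for $t>0$,
\[
\PP\Big(\Big|\int f\,d\mu_{L_n}-\EE\int f\,d\mu_{L_n}\Big|\geq t\Big)\leq2\exp\Big(-\frac{nt^2}{v_n+4t/3}\Big).
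\]
\end{lemma}

\begin{proof}
The eigenvalues of $H-2x\bw\bw^T$ and $H$ interlace, and the traces differ by $2x$. So the intervals joining corresponding eigenvalues have disjoint interiors and total length $2|x|$. It follows that
\[
|\tr f(H-2x\bw\bw^T)-\tr f(H)|\leq1\wedge2|x|,
\]
and the same holds for every other entry. Reveal the $\binom n2$ entries in turn. Given the past, the increment of the Doob martingale of $\tr f(L_n)$ has the form $\gamma(A_{ij})-\int\gamma\,dP_n$, where $|\gamma(x)|\leq1\wedge2|x|$. The increments are thus bounded by $2$, and their conditional variances sum to at most $nv_n/2$. Apply Lemma \ref{lem:Freedman}.
\end{proof}

\subsection{Proof of (i)$\Rightarrow$(ii) in Theorem \ref{thm:main}}\label{sec:direct}
Let the ensemble have exponent $\psi$. By Lemma \ref{lem:ID}(b), $\psi_{n,P_n}\to\psi$. The exponents $\psi^{(k)}=k(e^{\psi/k}-1)$ have the form required in Lemma \ref{lem:sparse}, and $\psi^{(k)}\to\psi$. Fix $k$, and apply Proposition \ref{prop:comp} to $P_n$ and the law $Q_n$ that Lemma \ref{lem:sparse} associates with $\psi^{(k)}$. Using \eqref{eq:normconv}, we obtain
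\[
\limsup_n|\bar s_{n,P_n}(z)-s_{\psi^{(k)}}(z)|\leq\|\psi-\psi^{(k)}\|_\eta/\eta.
\]
Let $k\to\infty$. By \eqref{eq:normconv} and Proposition \ref{prop:cont},
\begin{equation}\label{eq:direct}
\bar s_{n,P_n}(z)\to s_\psi(z)\qquad\text{for all }z\in\CC_+.
\end{equation}
Since $\mu_\psi$ is a probability measure, $\EE\mu_{L_n}\Rightarrow\mu_\psi$.

By Lemma \ref{lem:trunc}, $v_n\leq7\psi_{n,P_n}^*(2)$, which is bounded in $n$. Lemma \ref{lem:conc} and the Borel--Cantelli lemma give $\int f\,d\mu_{L_n}\to\int f\,d\mu_\psi$ almost surely for each smooth compactly supported $f$. Countably many such $f$ suffice to conclude that $\mu_{L_n}\Rightarrow\mu_\psi$ almost surely. \qed

\section{Proof of Theorem \ref{thm:inverse} and the converse}\label{sec:inverse}
For large $\Im z$, Lemma \ref{lem:zeta} suggests that the integrand in \eqref{eq:comp} is close to $U_\chi(z+S)$. But $U_\chi$ may be exponentially small and may have zeros, so additive error bounds are not enough. We choose points at which $|U_\chi|$ is nearly maximal, in the spirit of the Wiman--Valiron method \cite{Hayman}. Near these points $U_\chi$ behaves like an exponential.

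\subsection{Points of nearly maximal modulus}

\begin{lemma}\label{lem:max}
Let $\chi:[0,\infty)\to\CC$ be continuous, of at most polynomial growth, and not identically zero, with $\chi(0)=0$. Put
\[
T=T_\chi=\max\{t\geq0:\chi=0\text{ on }[0,2t]\},\qquad M(\eta)=M_\chi(\eta)=\sup_{\Im\zeta=\eta}|U_\chi(\zeta)|.
\]
\begin{enumerate}[(a)]
\item As $\eta\to\infty$, $\eta^{-1}\log M(\eta)\to-T$.
\item There are $z_k\in\CC_+$, with $\eta_k=\Im z_k\to\infty$ and $U_\chi(z_k)\neq0$, such that
\begin{equation}\label{eq:zk}
M(\eta_k)=\|\chi\|_{\eta_k}/\eta_k\leq2|U_\chi(z_k)|,
\end{equation}
and $U_\chi(z_k+u)/U_\chi(z_k)\to e^{iTu}$ locally uniformly in $u\in\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is a Paley--Wiener argument. The function $U_\chi$ is analytic, not identically zero, and bounded on each half plane $\Im\zeta\geq\eta>0$. So $M>0$, and $\log M$ is convex by the three lines theorem. Hence $\eta^{-1}\log M(\eta)$ has a limit $-T'$. Directly from the definition, $M(\eta)\leq Ce^{-T\eta}$ for $\eta\geq1$, so $T'\geq T$.

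Suppose that $T<\tau<T'$, and let $f$ be smooth with compact support in $(0,\tau)$. By Fourier inversion and two integrations by parts, for $\eta\geq1$,
\[
f(s)e^{s\eta}=\int_\RR F_\eta(x)e^{isx}\,dx,\qquad\int_\RR|F_\eta(x)|\,dx\leq C\eta^2e^{\tau\eta}.
\]
Therefore
\[
\Big|\int_0^\infty\chi(2s)f(s)\,ds\Big|=2\Big|\int_\RR F_\eta(x)U_\chi(x+i\eta)\,dx\Big|\leq C\eta^2e^{\tau\eta}M(\eta),
\]
and the right side tends to $0$ as $\eta\to\infty$. So $\chi$ vanishes on $[0,2\tau]$, a contradiction. Thus $T'=T$.

(b) By (a) and convexity, the slope of $\log M$ increases to $-T\leq0$. So $M$ is nonincreasing, and $M(\eta+y)/M(\eta)\to e^{-Ty}$ as $\eta\to\infty$, for each $y\in\RR$. Since $\chi(0)=0$, \eqref{eq:norm} shows that $\eta M(\eta)\to0$. Hence $\eta M(\eta)$ attains its maximum over $[k,\infty)$ at some $\eta_k$, and then $\|\chi\|_{\eta_k}=\eta_kM(\eta_k)$. Choose $z_k$ with $\Im z_k=\eta_k$ and $|U_\chi(z_k)|\geq\frac k{k+1}M(\eta_k)$. This gives \eqref{eq:zk}.

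The functions $\Phi_k(u)=U_\chi(z_k+u)/U_\chi(z_k)$, defined for $\Im u>-\eta_k$, satisfy
\[
\Phi_k(0)=1,\qquad|\Phi_k(u)|\leq\Big(1+\frac1k\Big)\frac{M(\eta_k+\Im u)}{M(\eta_k)}.
\]
By Montel's theorem they form a normal family. Every limit $\Phi$ is entire, with $\Phi(0)=1$ and $|\Phi(u)|\leq e^{-T\Im u}=|e^{iTu}|$. By Liouville's theorem, $\Phi(u)=e^{iTu}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inverse}}
We may assume $\psi_0\neq\psi_1$. Let $\chi=\psi_1-\psi_0$. Since $\chi(-t)=\overline{\chi(t)}$, Lemma \ref{lem:max} applies to $\chi$. Let $T$ and $z_k$ be as in that lemma. The main step is to show that
\begin{equation}\label{eq:key}
\lim_{k\to\infty}\frac{s_{\psi_1}(z_k)-s_{\psi_0}(z_k)}{U_\chi(z_k)}=e^{2\psi_0(T/2)}\neq0.
\end{equation}

For $j=0,1$, let $Q_{j,n}$ have characteristic function $e^{\psi_j/(n-1)}$. Then $\psi_{n,Q_{j,n}}\to\psi_j$. Also $|\psi_{n,Q_{j,n}}|\leq|\psi_j|$, because $\Re\psi_j\leq0$. Write $\PP_{n,\theta}$ and $\EE_{n,\theta}$ for the model with entry law $(1-\theta)Q_{0,n}+\theta Q_{1,n}$. Let $n\to\infty$ in \eqref{eq:comp}. By \eqref{eq:direct}, \eqref{eq:normconv}, and \eqref{eq:dom}, for each $z\in\CC_+$,
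\begin{equation}\label{eq:limcomp}
s_{\psi_1}(z)-s_{\psi_0}(z)=\lim_{n\to\infty}\int_0^1\EE_{n,\theta}\big[\zeta'(z)U_\chi(\zeta(z))\big]\,d\theta.
\end{equation}
Put $\Xi_k=\zeta'(z_k)U_\chi(\zeta(z_k))/U_\chi(z_k)$. We use four facts, each valid for all $n$ and $\theta$.
\begin{itemize}
\item By \eqref{eq:dom} and \eqref{eq:zk}, $|\Xi_k|\leq2$.
\item By Lemmas \ref{lem:zeta} and \ref{lem:max}(b), $|\Xi_k-e^{iTS}|\leq\eps_k(r)$ on $\mathcal E_r$, for large $k$. Here $\eps_k(r)$ is deterministic, does not depend on $n$ or $\theta$, and tends to $0$ as $k\to\infty$ with $r$ fixed.
\item By Lemma \ref{lem:zeta}, $\PP_{n,\theta}(\mathcal E_r^c)\leq18\max_j\psi_j^*(2/r)$.
\item The variable $2S$ is a sum of $2(n-2)$ independent entries, and $\psi_0(T/2)=\psi_1(T/2)$ by the definition of $T$. Hence
\[
\EE_{n,\theta}\,e^{iTS}=\exp\Big(\frac{2(n-2)}{n-1}\psi_0(T/2)\Big).
\]
\end{itemize}
Inserting these into \eqref{eq:limcomp} gives
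\[
\Big|\frac{s_{\psi_1}(z_k)-s_{\psi_0}(z_k)}{U_\chi(z_k)}-e^{2\psi_0(T/2)}\Big|\leq\eps_k(r)+54\max_j\psi_j^*(2/r).
\]
Letting $k\to\infty$ and then $r\to\infty$ proves \eqref{eq:key}. In particular $\mu_{\psi_0}\neq\mu_{\psi_1}$.

For the local statement, use $(x-z)^{-1}=i\int_0^\infty e^{is(z-x)}ds$ to write
\[
s_{\psi_1}-s_{\psi_0}=U_{\tilde\chi},\qquad\tilde\chi(t)=2(\widehat\mu_{\psi_1}-\widehat\mu_{\psi_0})(-t/2).
\]
Lemma \ref{lem:max} applies to $\tilde\chi$ as well. By \eqref{eq:limcomp}, \eqref{eq:dom}, and \eqref{eq:zk}, we have $M_{\tilde\chi}(\eta_k)\leq M_\chi(\eta_k)$. By \eqref{eq:key} and \eqref{eq:zk}, we have $M_{\tilde\chi}(\eta_k)\geq cM_\chi(\eta_k)$ for some $c>0$ and all large $k$. Lemma \ref{lem:max}(a) now gives $T_{\tilde\chi}=T_\chi$. Finally, $\widehat\mu_{\psi_0}=\widehat\mu_{\psi_1}$ on $[-t,t]$ if and only if $t\leq T_{\tilde\chi}$, while $\psi_0=\psi_1$ on $[-2t,2t]$ if and only if $t\leq T_\chi$. \qed

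\subsection{Completion of the proof of Theorem \ref{thm:main}}
Section \ref{sec:direct} proves (i)$\Rightarrow$(ii) and identifies the limit. Bounded convergence gives (ii)$\Rightarrow$(iii). Suppose that $\EE\mu_{L_n}\Rightarrow\mu$. By Lemma \ref{lem:tight}, the sequence $\{Y_n\}$ is tight. Each of its subsequential limits is infinitely divisible, say with exponent $\psi$. Applying Section \ref{sec:direct} along the subsequence gives $\mu_\psi=\mu$. By Theorem \ref{thm:inverse}, all subsequential limits therefore have the same exponent. So $Y_n$ converges in distribution. \qed

\appendix

\section{Tightness of the row sums}

\begin{lemma}\label{lem:tight}
If $\{\EE\mu_{L_n}\}$ is tight, then so is $\{Y_n\}$.
\end{lemma}

\begin{proof}
All constants in this proof are absolute. Let $X$ have law $P$, and put $U=U_{\psi_{n,P}}$ and $q=|U(i)|$. By the second equality in \eqref{eq:rankone},
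\begin{equation}\label{eq:Ui}
U(i)=\frac{n-1}2\,\EE\Big[\frac1i-\frac1{i+2X}\Big]=-(n-1)\,\EE\frac{X+2iX^2}{1+4X^2}.
\end{equation}
Considering $|x|\leq1$ and $|x|>1$ separately shows that
\[
\Big|e^{itx}-1-\frac{itx}{1+4x^2}\Big|\leq C(1+t^2)\frac{x^2}{1+4x^2}.
\]
The real and imaginary parts of \eqref{eq:Ui} then give
\begin{equation}\label{eq:q}
|\psi_{n,P}(t)|\leq Cq(1+t^2).
\end{equation}
Consequently $\|\psi_{n,P}\|_1\leq Cq$, and $|U|+|U'|\leq Cq$ on $\{\Im\zeta\geq1\}$.

Suppose that $0<q\leq1$. Apply Proposition \ref{prop:comp} at $z=i$ with $Q_0=\delta_0$ and $Q_1=P$, so that $\psi_{n,Q_\theta}=\theta\psi_{n,P}$. Take $r=q^{1/3}$ in Lemma \ref{lem:zeta}. By \eqref{eq:q}, the event $\mathcal E_r^c$ has probability at most $Cq^{1/3}$. On this event we use $|\zeta'U(\zeta)-U(i)|\leq Cq$, which follows from \eqref{eq:dom}. On $\mathcal E_r$ we have $|\zeta(i)-i|+|\zeta'(i)-1|\leq7r$, and so $|\zeta'U(\zeta)-U(i)|\leq Cqr$. Since $\bar s_{n,\delta_0}(i)=i$, we obtain
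\[
|\bar s_{n,P}(i)-i-U(i)|\leq Cq^{4/3}.
\]
Hence there is an absolute constant $q_0>0$ such that
\begin{equation}\label{eq:lower}
|\bar s_{n,P}(i)-i|\geq q/2\qquad\text{whenever }q\leq q_0.
\end{equation}

For $c\geq0$, let $q_n(c)$ be the value of $q$ for the law of $cA_{12}$. By \eqref{eq:Ui}, $q_n$ is continuous and $q_n(0)=0$. Fix $\eps\in(0,q_0]$. By tightness, there is $c_0>0$ such that
\[
\Big|\int\Big(\frac1{cx-i}-i\Big)\,d\EE\mu_{L_n}(x)\Big|<\frac\eps2\qquad\text{for all }n\text{ and all }c\in[0,c_0].
\]
By \eqref{eq:lower}, applied to $cL_n$, the function $q_n$ does not take the value $\eps$ on $[0,c_0]$. Therefore $q_n(c_0)<\eps$. Now \eqref{eq:q} gives, for all $n$ and all $|t|\leq c_0$,
\[
|1-\EE e^{itY_n}|\leq|\psi_{n,P_n}(t)|\leq C\eps.
\]
As $\eps$ can be taken arbitrarily small, Lemma \ref{lem:trunc} shows that $\{Y_n\}$ is tight.
\end{proof}

\section{Additional lemmas}

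\begin{lemma}[{\cite[\S19]{GK} and \cite[Sections XVII.1--2]{Feller}}]\label{lem:ID}
\begin{enumerate}[(a)]
\item For a L\'evy exponent, put $\rho=\sigma^2\delta_0+\frac{x^2}{1+x^2}m$. For L\'evy exponents $\psi_k$ and $\psi$, the following are equivalent: the corresponding laws converge weakly; $\psi_k\to\psi$ pointwise; $\psi_k\to\psi$ locally uniformly; $b_k\to b$ and $\rho_k\Rightarrow\rho$. In this case $\sup_k|\psi_k(t)|\leq C(1+t^2)$ for some $C$.
\item If $Y_n$ converges in distribution, then the limit is infinitely divisible. It has characteristic function $e^\psi$ if and only if $\psi_{n,P_n}\to\psi$.
\end{enumerate}
\end{lemma}

The bound in (a) holds because \eqref{eq:psi} gives $|\psi(t)|\leq C(|b|+\rho(\RR))(1+t^2)$.

\begin{lemma}\label{lem:trunc}
If $X$ has characteristic function $\varphi$ and $r>0$, then
\[
\PP(|X|>r)\leq2(1-\varphi)^*(2/r),\qquad\EE\big[1\wedge(X/r)^2\big]\leq7(1-\varphi)^*(1/r).
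\]
\end{lemma}

\begin{proof}
We have $a^{-1}\int_0^a(1-\Re\varphi(t))\,dt=\EE[1-\sin(aX)/(aX)]$. Use the inequalities $1-\frac{\sin x}x\geq\frac12\mathbf 1_{\{|x|>2\}}$ with $a=2/r$, and $1-\frac{\sin x}x\geq\frac17(1\wedge x^2)$ with $a=1/r$.
\end{proof}

\begin{lemma}[\cite{Pastur,Biane}]\label{lem:Pastur}
Let $\nu$ be a probability measure on $\RR$, let $\sigma\geq0$, and let $z\in\CC_+$. Then $s=s_{\nu\boxplus\SC_\sigma}(z)$ is the only solution in $\CC_+$ of $s=s_\nu(z+\sigma^2s)$.
\end{lemma}

\begin{lemma}[\cite{Freedman}]\label{lem:Freedman}
Let $(N_k)_{k=0}^\ell$ be a real martingale whose increments are bounded by $K$ and whose conditional variances sum to at most $V$. Then for $t>0$,
\[
\PP(|N_\ell-N_0|\geq t)\leq2\exp\Big(-\frac{t^2}{2V+2Kt/3}\Big).
\]
\end{lemma}

\begin{thebibliography}{99}

\bibitem{AB} D. Aldous and A. Bandyopadhyay. A survey of max-type recursive distributional equations. \emph{Ann. Appl. Probab.}, 15:1047--1110, 2005.

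\bibitem{BAG} G. Ben Arous and A. Guionnet. The spectrum of heavy tailed random matrices. \emph{Comm. Math. Phys.}, 278:715--751, 2008.

\bibitem{BGCD} F. Benaych-Georges and T. Cabanal-Duvillard. Marchenko-Pastur theorem and Bercovici-Pata bijections for heavy-tailed or localized vectors. \emph{ALEA}, 9:685--715, 2012. arXiv:1204.5154.

\bibitem{BGGM} F. Benaych-Georges, A. Guionnet, and C. Male. Central limit theorems for linear statistics of heavy tailed random matrices. \emph{Comm. Math. Phys.}, 329:641--686, 2014.

\bibitem{Biane} P. Biane. On the free convolution with a semi-circular distribution. \emph{Indiana Univ. Math. J.}, 46:705--718, 1997.

\bibitem{BCC} C. Bordenave, P. Caputo, and D. Chafa\"i. Spectrum of large random reversible Markov chains: heavy-tailed weights on the complete graph. \emph{Ann. Probab.}, 39:1544--1590, 2011.

\bibitem{BL} C. Bordenave and M. Lelarge. Resolvent of large random graphs. \emph{Random Structures Algorithms}, 37:332--352, 2010.

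\bibitem{BDJ} W. Bryc, A. Dembo, and T. Jiang. Spectral measure of large random Hankel, Markov and Toeplitz matrices. \emph{Ann. Probab.}, 34:1--38, 2006.

\bibitem{CLO} A. Campbell, K. Luh, and S. O'Rourke. Universality for the extreme eigenvalues of Laplacian random matrices. arXiv:2610.09076, 2026.

\bibitem{CO} A. Campbell and S. O'Rourke. Spectrum of L\'evy-Khintchine random Laplacian matrices. \emph{J. Theoret. Probab.}, 37:933--973, 2024. Statement numbers refer to arXiv:2210.07927.

\bibitem{CH} A. Chatterjee and R. S. Hazra. Spectral properties of the Laplacian of a generalized Wigner matrix. arXiv:2011.07912, 2020.

\bibitem{Chatterjee} S. Chatterjee. A generalization of the Lindeberg principle. \emph{Ann. Probab.}, 34:2061--2076, 2006.

\bibitem{Chin} C. W. Chin. Necessary and sufficient conditions for convergence to the semicircle distribution. arXiv:2105.09519, 2021.

\bibitem{Feller} W. Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol. II}. Wiley, second edition, 1971.

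\bibitem{Freedman} D. A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.}, 3:100--118, 1975.

\bibitem{GK} B. V. Gnedenko and A. N. Kolmogorov. \emph{Limit Distributions for Sums of Independent Random Variables}. Addison-Wesley, 1954.

\bibitem{Hayman} W. K. Hayman. The local growth of power series: a survey of the Wiman-Valiron method. \emph{Canad. Math. Bull.}, 17:317--358, 1974.

\bibitem{vdH} R. van der Hofstad. \emph{Random Graphs and Complex Networks, Vol. 2}. Cambridge University Press, 2024.

\bibitem{Jiang} T. Jiang. Empirical distributions of Laplacian matrices of large dilute random graphs. \emph{Random Matrices Theory Appl.}, 1:1250004, 2012.

\bibitem{Jung} P. Jung. L\'evy-Khintchine random matrices and the Poisson weighted infinite skeleton tree. \emph{Trans. Amer. Math. Soc.}, 370:641--668, 2018.

\bibitem{KSV} O. Khorunzhy, M. Shcherbina, and V. Vengerovsky. Eigenvalue distribution of large weighted random graphs. \emph{J. Math. Phys.}, 45:1648--1672, 2004.

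\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{MP} V. A. Marchenko and L. A. Pastur. Distribution of eigenvalues for some sets of random matrices. \emph{Math. USSR-Sb.}, 1:457--483, 1967.

\bibitem{Pastur} L. A. Pastur. On the spectrum of random matrices. \emph{Theoret. and Math. Phys.}, 10:67--74, 1972.

\bibitem{Simon} B. Simon. A new approach to inverse spectral theory, I. Fundamental formalism. \emph{Ann. of Math.}, 150:1029--1057, 1999.

\end{thebibliography}

\end{document}
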